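\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\bs}{\boldsymbol}
\newcommand{\wl}{\mathsf{left}}
\newcommand{\wrt}{\mathsf{right}}
\newcommand{\wt}{\mathsf{top}}
\newcommand{\wb}{\mathsf{bot}}
\newcommand{\wm}{\mathsf{mid}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\sgn}{\mathrm{sgn}}

\title{PSPACE-completeness of the reconfiguration problem of\\ integer linear systems with four variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the reconfiguration problem of integer linear systems. Its input is a system $A\bs{x}\ge\bs{b}$ over $\{0,\dots,d\}^n$ with two feasible solutions, and the question is whether they are joined by a sequence of feasible solutions in which each step changes one variable. Feasibility is decidable in polynomial time in two classical cases: when $n$ is fixed (Lenstra) and when $A$ is totally unimodular (Hoffman and Kruskal). We prove that reconfiguration is PSPACE-complete in both. More precisely, it is PSPACE-complete
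(i) for systems with four variables and 21 inequalities,
(ii) for systems with a constant number of variables and complexity index at most $\gamma$, for every $\gamma>1$, and
(iii) for totally unimodular systems with $d=1$.
By (i), it is PSPACE-complete to decide whether two integer points of a four-dimensional convex polytope are joined by a lattice path inside it. Kimura and Suzuki gave a polynomial-time algorithm for fixed $n$ and index at most one, which covers all systems with two variables. Hence the bound on the index in (ii) is best possible unless $\mathrm{P}=\mathrm{PSPACE}$, and three is the only number of variables left open.
\end{abstract}

\section{Introduction}

\subsection*{Reconfiguration problem}
A reconfiguration problem asks whether two solutions of a combinatorial problem are linked by small modifications that never leave the solution set~\cite{Ito11}. A basic question of the area is which kinds of structure that make a solution easy to find also make the solution set easy to navigate. For Boolean constraint languages the answer is that all of them do: the dichotomy of Gopalan et al.~\cite{GKMP}, as corrected by Schwerdtfeger~\cite{Sch14}, shows that Horn, dual Horn, bijunctive and affine formulas admit polynomial-time reconfiguration. Kimura~\cite{Kim25} studies larger domains. This paper addresses the same question for integer programming.

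\subsection*{Integer linear systems and their tractable classes}
An \emph{integer linear system} (ILS) $I=(A,\bs{b},d)$ consists of $m$ rational inequalities $A\bs{x}\ge\bs{b}$ in $n$ variables with values in $\{0,\dots,d\}$. Feasibility is in P if $n$ is fixed~\cite{Len83} or $A$ is totally unimodular~\cite{HK56}. It is pseudo-polynomial if $m$ is fixed~\cite{Pap81}, or if the \emph{complexity index} $Z(I)$ of Kimura and Makino~\cite{KM16} is at most one. The last class contains the Horn systems and the systems with two variables per inequality.

Kimura and Suzuki~\cite{KS} classified reconfiguration by the index. The answer is always yes below index one. At index one the problem is coNP-complete and pseudo-polynomial, and above one it is PSPACE-complete. They also proved an analogue of Lenstra's theorem under a restriction on signs: the problem is in P if $n$ is fixed and $Z(I)\le1$~\cite[Section~4.2]{KS}. Their hardness proofs need an unbounded number of variables, and so leave open whether that restriction is necessary.

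There are reasons to expect that it is not. In fixed dimension one can count the integer points of a polytope in polynomial time~\cite{Bar94}, and even the points of a projection of that set~\cite{BW03}. Moreover, the feasible region is convex, and the moves are always the same coordinate steps.

\subsection*{Main results of the paper}
We prove that the reconfiguration problem of ILS is PSPACE-complete in each of the following cases; see Table~\ref{tab}.
\begin{description}
\item[(i) Four variables and 21 inequalities] (Theorem~\ref{thm:four}).\\
The input is then a list of a constant number of rationals. As a consequence, counting the connected components of the integer points of a four-dimensional polytope is PSPACE-hard (Corollary~\ref{cor:count}). So is membership in ideals generated by four binomials (Corollary~\ref{cor:ideal}).
\item[(ii) Index at most $\gamma$ and a constant number of variables, for any $\gamma>1$] (Corollary~\ref{cor:index}).\\
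Thus, once the dimension is a large enough constant, the complexity passes directly from P to PSPACE-complete at index one.
\item[(iii) A totally unimodular matrix and $d=1$] (Theorem~\ref{thm:tu}).\\
Here the number of variables is unbounded, and all numbers in the input are $0$ or $\pm1$.
\end{description}
Large numbers are needed in (i) and (ii), since for fixed $n$ all $(d+1)^n$ vectors can be searched in pseudo-polynomial time. We do not settle the case $n=3$.

\begin{table}[htb]
\centering
\caption{Tractable classes of ILS. The bold entries are proved here.}\label{tab}
\begin{tabular}{lll}
\hline
class & feasibility & reconfiguration\\ \hline
$Z(I)\le 1$ & pseudo-polynomial & pseudo-polynomial, coNP-complete~\cite{KS}\\
$m\ge2$ fixed & pseudo-polynomial & strongly NP-hard~\cite{ID14}\\
$n\le2$, or $n$ fixed and $Z(I)\le1$ & P & P~\cite{KS}\\
$n=3$ & P & open\\
$n\ge4$ fixed & P & \textbf{PSPACE-complete}\\
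$n\ge n_\gamma$ fixed, $Z(I)\le\gamma$ ($\gamma>1$) & P & \textbf{PSPACE-complete}\\
$A$ totally unimodular & P & \textbf{PSPACE-complete}\\ \hline
\end{tabular}
\end{table}

The proof of (i) has three steps. First, two extra variables let one convex polytope realize a planar maze whose horizontal and vertical corridors fill a few convex regions. Second, all the weights of a quantified subset sum instance are stored in the slope of one line. Third, five regions are arranged so that their corridors form a double spiral. Each turn of the spiral expands two quantifiers, and the two arms are joined across lines whose slopes store the weights.

\subsection*{Related work}
Shigenobu and Kamiyama~\cite{SK24,SK25} continued the work of~\cite{KS} by studying the matrices whose solution graphs are connected for all right-hand sides. Connectedness of the integer points between two parallel planes in $\mathbb{R}^3$ is studied in digital geometry~\cite{BJJP}. We know of no earlier hardness result for ILS reconfiguration in any fixed dimension.

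The closest lower bounds are of two kinds. Nguyen and Pak~\cite{NP} proved that Presburger sentences with a bounded number of variables and inequalities are complete for the levels of the polynomial hierarchy. Their number of variables grows with the level. PSPACE-hardness in fixed dimension is known for several transition systems. These include commutative semigroups with a fixed number of generators and arbitrarily many relations~\cite{Huy85}, a fixed vector addition system with states~\cite{DHR}, and integer linear constraint loops~\cite{Loops}. In those models the reduction may design the transitions. Here it may design only a convex set.

We borrow three ideas. Conjunction and disjunction are represented by series and parallel connections in a grid maze, as in Barrington et al.~\cite{BLMS}. Different polyhedra are placed over the vertices of a small polygon, as in the liftings of Nguyen and Pak~\cite{NPalt,NP}. The chains of copies that lower the index in (ii) are those of~\cite[Section~6]{KS}.

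\medskip
Section~\ref{sec:pre} gives definitions and the problem from which we reduce. Section~\ref{sec:four} proves (i), and Section~\ref{sec:cons} derives its consequences, including (ii). Section~\ref{sec:tu} proves (iii), and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:pre}

\subsection{Definitions}
Let $I=(A,\bs b,d)$, where $A=(a_{ij})\in\mathbb{Q}^{m\times n}$, $\bs b\in\mathbb{Q}^m$, and $d$ is a positive integer. All numbers are written in binary. A \emph{feasible solution} is a vector $\bs x\in\{0,\dots,d\}^n$ with $A\bs x\ge\bs b$. The bounds $0\le x_j\le d$ are not counted among the $m$ inequalities.

\begin{definition}[Solution graph]
The vertices of $G(I)$ are the feasible solutions of $I$. Two of them are adjacent if they differ in exactly one coordinate. Given $I$ and feasible solutions $\bs s,\bs t$, the reconfiguration problem asks whether $G(I)$ has an $\bs s$-$\bs t$ path.
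\end{definition}

The complexity index is
\begin{equation}\label{eq:index}
Z(I)=\min_{\alpha\in[0,1]^n}\ \max_{i}\ \Bigl(\sum_{j:\,a_{ij}>0}\alpha_j+\sum_{j:\,a_{ij}<0}(1-\alpha_j)\Bigr).
\end{equation}
Taking every $\alpha_j=1/2$ shows that $Z(I)\le1$ when $n\le2$.

\subsection{Basic observations}
A \emph{unit step} adds $1$ or $-1$ to one coordinate.

\begin{lemma}\label{lem:unit}
Two feasible solutions are connected in $G(I)$ if and only if they are connected by unit steps through feasible solutions. The reconfiguration problem is in PSPACE.
\end{lemma}
\begin{proof}
By convexity, every integer point between two adjacent solutions is feasible. A path can be guessed one vertex at a time in polynomial space, so Savitch's theorem gives the second statement.
\end{proof}

We reduce from a form of quantified subset sum. Such problems are known to be PSPACE-complete (see, e.g.,~\cite{Tra06}). We include the standard reduction because our universal variables take three values.

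\begin{lemma}\label{lem:game}
Given $\ell\ge1$ and nonnegative integers $w_1,w'_1,\dots,w_\ell,w'_\ell,T$, it is PSPACE-hard to decide the sentence
\begin{equation}\label{eq:game}
\forall j_1\in\{0,1,2\}\ \exists c_1\in\{0,1\}\cdots\forall j_\ell\in\{0,1,2\}\ \exists c_\ell\in\{0,1\}:\quad \sum_{i=1}^{\ell}(w_ij_i+w'_ic_i)=T .
\end{equation}
\end{lemma}
\begin{proof}
Deciding a quantified 3-CNF formula is PSPACE-complete~\cite{SM73}. Go through the variables of such a formula in the order of quantification. For each variable $y$, introduce existential bits $y,\bar y$ and the equation $y+\bar y=1$. If $y$ is universal, put a universal unknown $j\in\{0,1,2\}$ before these bits, and add an existential bit $y'$ and the equation $j+y+2y'=2$. This equation is solvable for every $j$, and it forces $y=1$ if $j=1$ and $y=0$ otherwise. Finally, for each clause with literals $l_1,l_2,l_3$, introduce existential bits $e,e'$ and the equation $l_1+l_2+l_3+e+e'=3$. The resulting quantified system is equivalent to the formula.

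Both sides of every equation lie in $\{0,\dots,5\}$. Multiplying the $k$th equation by $6^k$ and adding therefore gives one equivalent equation. Unknowns of weight zero can be inserted to make the quantifiers alternate as in~\eqref{eq:game}.
\end{proof}

\section{The case of $n=4$}\label{sec:four}
This section proves our main result.

\begin{theorem}\label{thm:four}
The reconfiguration problem of ILS is PSPACE-complete for systems with four variables and 21 inequalities.
\end{theorem}

The same then holds for each fixed $n>4$, by adding variables that occur in no inequality.

\subsection{Planar mazes as integer linear systems}
A \emph{region} is a possibly empty subset of the plane given by non-strict rational linear inequalities.

\begin{definition}[Maze]
A maze consists of a positive integer $M$, four \emph{horizontal} regions and two \emph{vertical} regions. Its graph $\Gamma$ has vertex set $\{0,\dots,M\}^2$. Vertices $\pi$ and $\pi+(1,0)$ are adjacent if some horizontal region contains both. Vertices $\pi$ and $\pi+(0,1)$ are adjacent if some vertical region contains both.
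\end{definition}

\begin{proposition}\label{prop:lift}
From a maze whose regions have $k$ inequalities in total, one can construct in polynomial time an ILS $I$ with four variables and $k+6$ inequalities such that $\bs x\mapsto(x_1,x_2)$ induces a bijection between the components of $G(I)$ and those of $\Gamma$. For every vertex $(p,r)$ of $\Gamma$, the vector $(p,\,r,\,p+3r+2,\,p+1)$ is feasible.
\end{proposition}
\begin{proof}
Set $d=4M+4$. Call $(x_1,x_2)$ the \emph{position} of $\bs x$, and call
\[
(u,v)=(x_3-x_1-3x_2-2,\ \ x_4-x_1-1)
\]
its \emph{label}. Impose the six inequalities
\[
x_1\le M,\qquad x_2\le M,\qquad -2\le u+v\le2,\qquad -2\le u-2v\le2 .
\]
They imply $|3v|\le4$, and they allow exactly nine integer labels. These are the three \emph{core} labels $(-1,0),(0,0),(1,0)$ and the six \emph{ports} in the following table.
\[
\begin{array}{c|c|c}
\text{port }a&\text{direction }\delta_a&f_a(u,v)\\ \hline
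\pm(0,1)&\pm(1,0)&3\pm(u-3v)\\
\pm(1,1)&\pm(1,0)&3\mp(u+2v)\\
\pm(2,0)&\pm(0,1)&2\mp u
\end{array}
\]
The function $f_a$ is zero at $a$ and at least one at the other eight labels. A position in $\{0,\dots,M\}^2$ and an allowed label determine a unique vector, and it lies in $\{0,\dots,d\}^4$.

Assign the horizontal regions to the four ports with horizontal direction, and the vertical regions to the other two. Let $g\ge0$ be an inequality of the region assigned to $a$. The function $g^*(\pi)=\min\{g(\pi),g(\pi+\delta_a)\}$ is affine, because its two arguments differ by a constant. Let $K$ be the maximum of $|g^*|$ on $[0,M]^2$, and impose
\[
g^*(x_1,x_2)+Kf_a(u,v)\ge0 .
\]
This restricts only the vectors with label $a$. Doing so for all $k$ inequalities completes $I$. Core labels are feasible at every position, which gives the last assertion. Port $a$ is feasible at $\pi$ if and only if its region contains both $\pi$ and $\pi+\delta_a$.

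We now list the unit steps. A step in $x_3$ or $x_4$ keeps the position and changes the label by $\pm(1,0)$ or $\pm(0,1)$. Such steps connect the core labels to one another and join each port to a core label. Hence all feasible solutions with the same position are connected.

Increasing $x_1$ adds $(1,0)$ to the position and $(-1,-1)$ to the label. The possible changes of label are
\[
(0,1)\to(-1,0),\qquad(1,1)\to(0,0),\qquad(1,0)\to(0,-1),\qquad(0,0)\to(-1,-1).
\]
Increasing $x_2$ adds $(0,1)$ to the position and $(-3,0)$ to the label. The possible changes are $(2,0)\to(-1,0)$ and $(1,0)\to(-2,0)$. Each of these six steps joins a port $a$ at some position $\pi$ with a core label at $\pi+\delta_a$, and every port occurs once. So two distinct positions carry solutions joined by a unit step if and only if they are adjacent in $\Gamma$. Lemma~\ref{lem:unit} finishes the proof.
\end{proof}

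\subsection{Storing the weights in a slope}
Fix a sentence~\eqref{eq:game}, and put
\begin{gather*}
W=2\Bigl(1+T+\sum_{i}(2w_i+w'_i)\Bigr),\qquad \theta=\frac TW,\qquad\eta=\frac1{2W},\\
B=20\ell W,\qquad E=3B^2,\qquad N=E^\ell,\qquad L=B^2N .
\end{gather*}
These numbers have polynomial length, and $B\ge40$.

A \emph{play} of length $k\le\ell$ is a sequence $h=(j_1,c_1,\dots,j_k,c_k)$ with $j_i\in\{0,1,2\}$ and $c_i\in\{0,1\}$. It is \emph{complete} if $k=\ell$. A complete play is \emph{winning} if it satisfies the equation in~\eqref{eq:game}. The \emph{code} and the \emph{mirror image} of $h$ are
\[
\tau(h)=\sum_{i=1}^k(Bj_i+c_i)E^{k-i},\qquad \bar h=(2-j_1,1-c_1,\dots,2-j_k,1-c_k).
\]
Let $C=(2B+1)(N-1)/(E-1)$. Then $C\le N/B$, and $\tau(h)+\tau(\bar h)=C$ for every complete play $h$.

\begin{lemma}\label{lem:slope}
One can compute in polynomial time a rational $\mu\in[4B^2,4B^2+1]$ such that a complete play $h$ is winning if and only if some integer $z$ satisfies
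\begin{equation}\label{eq:test}
0\le z+\mu\tau(h)-\theta\le\eta .
\end{equation}
\end{lemma}
\begin{proof}
List the entries of a complete play in reverse order as $e_1,\dots,e_{2\ell}$, and let $\omega_k<W/2$ be the weight of $e_k$ in~\eqref{eq:game}. Then $\tau(h)=\sum_k e_km_k$, where $(m_1,m_2,\dots)=(1,B,E,BE,E^2,\dots)$. Each ratio $m_{k+1}/m_k$ is $B$ or $3B$, and so is a multiple of $W$. Define
\[
\mu=4B^2+\sum_{i=1}^{2\ell}\frac{\omega_i}{Wm_i}.
\]
The sum is at most $\frac12\sum_{i\ge0}B^{-i}\le1$. In $\mu m_k$, the terms with $i<k$ are integers, the term with $i=k$ is $\omega_k/W$, and the terms with $i>k$ add up to at most $1/B$. With $S=\sum_k\omega_ke_k$ we obtain
\[
\mu\tau(h)-\theta\equiv\frac{S-T}{W}+\varepsilon\pmod 1,\qquad 0\le\varepsilon\le\frac{3\ell}{B}<\eta .
\]
The fractional part of this number is at most $\eta$ if and only if $W$ divides $S-T$. As $0\le S,T<W$, that means $S=T$.
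\end{proof}

The following estimates are immediate from the definitions:
\begin{equation}\label{eq:est}
\mu N\ge4L,\qquad \mu C+1\le5BN\le L/8 .
\end{equation}

\subsection{The spiral maze}
Let $M=2L$. For a point $(p,r)\in\{0,\dots,2L\}^2$, write
\[
\bar p=2L-p,\qquad\bar r=2L-r,\qquad z=r-L .
\]
Thus $p,\bar p,r,\bar r$ are its distances from the left, right, bottom and top sides of the square. Define two affine functions
\[
\varphi=z+\mu(p-3N)-\theta,\qquad \psi=z+\mu\Bigl(2N+C-\frac{\bar p}{2B}\Bigr)-\theta .
\]
The vertical regions are
\begin{align*}
V_\wl:&\quad \bar r\ge p,\quad p\le Br+1,\quad\varphi\le\eta,\\
V_\wrt:&\quad \bar p\le2B\bar r,\quad3\bar p\le2r+1,\quad\psi\ge0,
\end{align*}
and three of the horizontal regions are
\begin{align*}
H_\wt:&\quad p\ge\bar r,\quad\bar p\ge2B\bar r,\\
H_\wb:&\quad p\ge Br,\quad3\bar p\ge2r-1,\\
H_\wm:&\quad \varphi\ge0,\quad\psi\le\eta,\quad-L/4\le z\le L/4 .
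\end{align*}
The fourth horizontal region is empty, given by $0\ge1$. This makes 15 inequalities. From now on we identify a region with its integer points in the square. Figure~\ref{fig} shows the layout.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.7]
\fill[gray!35] (0,0)--(0,8)--(1,7)--(2,0.6)--cycle;
\fill[gray!35] (8,8)--(8,0)--(7.3,1.05)--(6,7.4)--cycle;
\fill[gray!12] (0,8)--(8,8)--(1.85,6.15)--cycle;
\fill[gray!12] (0,0)--(8,0)--(6.67,2)--cycle;
\fill[gray!12] (1.39,4.5)--(6.59,4.5)--(6.8,3.5)--(1.55,3.5)--cycle;
\draw[thick] (0.09,4)--(0.09,7.91)--(7.71,7.91)--(7.71,0.44)--(1.47,0.44)--(1.47,4)--(6.7,4)--(6.7,7.61)--(0.39,7.61)--(0.39,0.12)--(4,0.12);
\node at (-0.8,4) {$V_\wl$};
\node at (8.9,4) {$V_\wrt$};
\node at (2.4,7) {$H_\wt$};
\node at (5.9,1) {$H_\wb$};
\node at (4,4.9) {$H_\wm$};
\end{tikzpicture}
\caption{The five nonempty regions and part of a path in $\Gamma$ (not to scale).}\label{fig}
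\end{figure}

\begin{lemma}\label{lem:loc}
We have $p<4N$ on $V_\wl$, $\bar p<5BN$ on $V_\wrt$, $z\ge L/2$ on $H_\wt$, and $z\le-L/2$ on $H_\wb$. In particular, the vertical regions are disjoint, and so are the horizontal regions.
\end{lemma}
\begin{proof}
We use~\eqref{eq:est}. If $p\ge4N$, then $\varphi\ge-L+4L-1>\eta$. If $\bar p\ge5BN$, then $\psi\le L+\mu C-\mu N/2<0$. On $H_\wt$ we have $\bar r\le L/B$, and on $H_\wb$ we have $r\le2L/B$.
\end{proof}

A \emph{wire} is a nonempty column of a vertical region or a nonempty row of a horizontal region. We denote wires by $\wl(p)$, $\wrt(\bar p)$, $\wt(\bar r)$, $\wb(r)$ and $\wm(z)$, using the coordinate that is constant on them. By convexity each wire is a path in $\Gamma$, and each edge of $\Gamma$ lies in a wire. So two wires are in the same component of $\Gamma$ if and only if they are linked by a sequence of wires in which consecutive ones \emph{meet}, that is, share a point.

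Distinct parallel wires do not meet, by Lemma~\ref{lem:loc}. At a common point of a vertical and a horizontal wire, one inequality from each region gives the following \emph{corner condition}.
\begin{equation}\label{eq:corner}
\begin{array}{c|ccc}
&H_\wt&H_\wb&H_\wm\\ \hline
V_\wl&\bar r=p&0\le p-Br\le1&0\le\varphi\le\eta\\
V_\wrt&\bar p=2B\bar r&|3\bar p-2r|\le1&0\le\psi\le\eta
\end{array}
\end{equation}
We need a converse for four ranges of columns. A left column is \emph{ordinary} if $p\le5N/2$, and \emph{terminal} if $3N\le p\le3N+C$. A right column is \emph{ordinary} if $\bar p\le N$, and \emph{terminal} if $4BN\le\bar p\le2B(2N+C)$.

\begin{lemma}\label{lem:meet}
An ordinary vertical wire does not meet $H_\wm$, a terminal left wire does not meet $H_\wt$, and a terminal right wire does not meet $H_\wb$. In all other cases, a point of an ordinary or terminal column that satisfies a corner condition for its side lies in both regions concerned.
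\end{lemma}
\begin{proof}
By~\eqref{eq:est}, the following bounds hold along entire columns.
\begin{equation}\label{eq:phi}
\begin{array}{c|cc}
&\text{ordinary}&\text{terminal}\\ \hline
\text{left}&\varphi\le-L&|\varphi-z|\le L/8\\
\text{right}&\psi\ge L&|\psi-z|\le L/8
\end{array}
\end{equation}
Together with Lemma~\ref{lem:loc}, they give the three exclusions. For the converse, we check the inequalities that are not part of the corner condition.

On a left column, $p<4N$ and $\bar p\ge L$.
\begin{itemize}
\item At a top corner the column is ordinary, so $\varphi\le\eta$. Also $\bar r=p<4N$, which gives $p\le Br+1$ and $2B\bar r\le L\le\bar p$.
\item At a bottom corner $r\le p<4N$. This gives $\bar r\ge p$ and $3\bar p\ge2r-1$. Since $z\le-L/2$, \eqref{eq:phi} gives $\varphi\le\eta$.
\item At a middle corner the column is terminal, so $0\le\varphi\le\eta$ gives $|z|\le L/4$. Hence $\bar r\ge p$ and $p\le Br+1$. Moreover $\bar p/(2B)\ge20N$, so $\psi\le L-\mu N<0$.
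\end{itemize}
On a right column, $\bar p<5BN\le L/8$ and $p\ge L$.
\begin{itemize}
\item At a top corner $\bar r<3N$. This gives $p\ge\bar r$ and $3\bar p\le2r+1$. Since $z\ge L/2$, \eqref{eq:phi} gives $\psi\ge0$.
\item At a bottom corner the column is ordinary, so $\psi\ge0$ and $r\le2N$. Hence $Br\le L\le p$ and $\bar p\le2B\bar r$.
\item At a middle corner the column is terminal, so $0\le\psi\le\eta$ gives $|z|\le L/4$. Hence $\bar p\le2B\bar r$ and $3\bar p\le2r+1$. Moreover $p\ge4N$, so $\varphi\ge-L+\mu N-1>0$.\qedhere
\end{itemize}
\end{proof}

\subsection{PSPACE-completeness}
The points $(3,L)$ and $(2,L)$ lie on the wires $\wl(3)$ and $\wl(2)$.

\begin{proposition}\label{prop:maze}
The points $(3,L)$ and $(2,L)$ are connected in $\Gamma$ if and only if sentence~\eqref{eq:game} is true.
\end{proposition}
\begin{proof}
For a play $h$ of length $k$, define
\[
\inn(h)=3E^k+\tau(h),\qquad\out(h)=2E^k+\tau(\bar h).
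\]
These numbers are all distinct, as their base-$E$ expansions show. The empty play gives $3$ and $2$. Writing $hjc$ for the extension of $h$ by $(j,c)$, we have
\begin{equation}\label{eq:rec}
\inn(hjc)=E\,\inn(h)+Bj+c,\qquad\out(hjc)=E\,\out(h)+B(2-j)+(1-c).
\end{equation}
Call $\wl(\inn(h))$ and $\wl(\out(h))$ the two \emph{ends} of $h$. We first find all wires reachable from ends, and then read off the connectivity.

\smallskip\noindent\emph{Incomplete plays.}
Let $h$ be incomplete and $p\in\{\inn(h),\out(h)\}$. Then $p<4N/E$ and $2Bp+1\le N$. So the left column $p$ and the right columns $2Bp$ and $2Bp+1$ are ordinary. The ends of every play are ordinary or terminal. By Lemma~\ref{lem:meet}, the following meetings take place, where $\sim$ means ``meets'':
\begin{equation}\label{eq:turn}
\begin{aligned}
&\wl(p)\sim\wt(p)\sim\wrt(2Bp)\sim\wb(3Bp),\\
&\wb(3Bp+1)\sim\wrt(2Bp+1)\sim\wb(3Bp+2),\\
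&\wb(3Bp+j)\sim\wl(Ep+Bj+c)\qquad(j\in\{0,1,2\},\ c\in\{0,1\}).
\end{aligned}
\end{equation}
By~\eqref{eq:rec}, the left wires in the last line are ends of the six extensions of $h$.

\smallskip\noindent\emph{Complete plays.}
Let $h$ be complete, so that $\inn(h)=3N+\tau(h)$ and $\out(h)=2N+C-\tau(h)$. The wire $\wl(\out(h))$ is ordinary, and
\begin{equation}\label{eq:last}
\wl(\out(h))\sim\wt(\out(h))\sim\wrt(2B\,\out(h)).
\end{equation}
The wires $\wl(\inn(h))$ and $\wrt(2B\,\out(h))$ are terminal. On the first, $\varphi$ equals $z+\mu\tau(h)-\theta$. On the second, $\psi$ equals the same expression. Both middle corner conditions therefore read as~\eqref{eq:test}. That condition has at most one integer solution $z$, and such a solution has $|z|\le L/4$ by~\eqref{eq:est}. By Lemmas~\ref{lem:slope} and~\ref{lem:meet}, if $h$ is winning, then for this $z$
\begin{equation}\label{eq:link}
\wl(\inn(h))\sim\wm(z)\sim\wrt(2B\,\out(h)).
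\end{equation}
If $h$ is not winning, neither wire meets $H_\wm$.

\smallskip\noindent\emph{There are no further meetings.}
We check each kind of wire in~\eqref{eq:turn}--\eqref{eq:link} against~\eqref{eq:corner} and the exclusions of Lemma~\ref{lem:meet}.
\begin{itemize}
\item A top wire meets at most one left and one right wire. So does a middle wire, because $\varphi$ and $\psi$ change by more than $\eta$ from one column to the next.
\item A bottom wire meets at most two left wires and one right wire.
\item A left wire meets at most one top and one bottom wire. The wires $\wl(2)$ and $\wl(3)$ meet no bottom wire, since $B>3$.
\item The only top and bottom wires that $\wrt(2Bp)$ can meet are $\wt(p)$ and $\wb(3Bp)$. The wire $\wrt(2Bp+1)$ meets no top wire, and only the two bottom wires listed.
\end{itemize}
Thus \eqref{eq:turn}--\eqref{eq:link} list all meetings of the wires occurring in them.

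\smallskip\noindent\emph{Evaluation.}
Assign to each play $h$ its two ends and the top, right, bottom and middle wires listed for it above. Since the numbers $\inn(\cdot)$ and $\out(\cdot)$ are distinct, no wire is assigned twice. Let $\mathcal N(h)$ consist of the wires assigned to $h$ and to all plays extending it. Only the two ends of $h$ can meet a wire outside $\mathcal N(h)$. Call $h$ \emph{linked} if its ends are connected within $\mathcal N(h)$. A complete play is linked if and only if it is winning.

For an incomplete play $h$, put
\[
I_j=\wb(3B\,\inn(h)+j),\qquad O_j=\wb(3B\,\out(h)+2-j).
\]
By~\eqref{eq:rec} and~\eqref{eq:turn}, $I_j$ meets $\wl(\inn(hjc))$ and $O_j$ meets $\wl(\out(hjc))$ for $c=0,1$. So $\mathcal N(hj0)$ and $\mathcal N(hj1)$ lie in parallel between $I_j$ and $O_j$. Denote this parallel pair by $[\,j\,]$. By the first two lines of~\eqref{eq:turn}, $\mathcal N(h)$ is the series connection
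\[
\wl(\inn(h))\;-\;I_0\;[\,0\,]\;O_0\;-\;O_1\;[\,1\,]\;I_1\;-\;I_2\;[\,2\,]\;O_2\;-\;\wl(\out(h)),
\]
in which each dash is a path of wires. Hence $h$ is linked if and only if for every $j$ there is a $c$ such that $hjc$ is linked. By downward induction on the length, the empty play is linked if and only if~\eqref{eq:game} is true. Its network meets no other wire, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Membership in PSPACE is part of Lemma~\ref{lem:unit}. Given a sentence~\eqref{eq:game}, construct the spiral maze and apply Proposition~\ref{prop:lift}. This takes polynomial time and gives an ILS with four variables and $15+6=21$ inequalities. Take $\bs s=(3,L,3L+5,4)$ and $\bs t=(2,L,3L+4,3)$. By Propositions~\ref{prop:lift} and~\ref{prop:maze}, these vectors are feasible, and they are connected if and only if the sentence is true. Lemma~\ref{lem:game} gives hardness.
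\end{proof}

\section{Consequences for a bounded number of variables}\label{sec:cons}

\subsection{Complexity index}
We first show that the fixed-dimension algorithm of~\cite{KS} extends to no larger index, unless $\mathrm P=\mathrm{PSPACE}$.

\begin{corollary}\label{cor:index}
Let $\gamma>1$ and $k=\lceil1/(\gamma-1)\rceil$. The reconfiguration problem is PSPACE-complete for systems with $Z(I)\le\gamma$, at most $n_\gamma=4+84k$ variables, and at most $21+84k$ inequalities.
\end{corollary}
\begin{proof}
Take a system from Theorem~\ref{thm:four}. For each of its at most 84 nonzero coefficients $a_{ij}$, introduce variables $y_{ij}^1,\dots,y_{ij}^k$ and the inequalities
\[
a_{ij}x_j\ge a_{ij}y_{ij}^1\ge\dots\ge a_{ij}y_{ij}^k .
\]
Replace row $i$ by $\sum_ja_{ij}y_{ij}^k\ge b_i$. In~\eqref{eq:index}, give $x_j$ the value $\frac12$ and $y_{ij}^l$ the value $\frac12-\sgn(a_{ij})\frac{l}{2k}$. Each chain inequality then contributes $1+\frac1{2k}\le\gamma$, and each replaced row contributes $0$.

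Lift an old solution by giving all copies of $x_j$ the value $x_j$. Every new solution projects to an old one, so a path between lifts projects to a walk in the old graph. Conversely, let old solutions $\bs x,\bs x'$ differ only in coordinate $j$. Change the following variables to $x'_j$, in order:
\begin{enumerate}
\item $y_{ij}^k,\dots,y_{ij}^1$, for each $i$ with $a_{ij}x'_j<a_{ij}x_j$;
\item the variable $x_j$;
\item $y_{ij}^1,\dots,y_{ij}^k$, for each $i$ with $a_{ij}x'_j>a_{ij}x_j$.
\end{enumerate}
The chain inequalities hold throughout, and each replaced row always has its value at $\bs x$ or at $\bs x'$. So the lifts of $\bs x$ and $\bs x'$ are connected.
\end{proof}

\subsection{Counting components}
In fixed dimension the vertices of $G(I)$ can be counted in polynomial time~\cite{Bar94}. Its components are much harder to count.

\begin{corollary}\label{cor:count}
Computing the number of components of $G(I)$ is PSPACE-hard under polynomial-time Turing reductions, even for four variables and at most 24 inequalities.
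\end{corollary}
\begin{proof}
In the spiral maze, replace the empty region by the segment $2\le p\le3$, $r=L$, which has four inequalities. This adds just the edge between $(2,L)$ and $(3,L)$ to $\Gamma$. By Proposition~\ref{prop:maze}, the number of components is unchanged if and only if~\eqref{eq:game} is true. Apply Proposition~\ref{prop:lift} to both mazes and compare the two counts.
\end{proof}

\subsection{Binomial ideals}
The next statement can also be read as a lower bound for the word problem of commutative semigroups with four defining relations.

\begin{corollary}\label{cor:ideal}
Given five binomials in $\mathbb{Q}[Y_1,\dots,Y_{29}]$ with exponents in binary, it is PSPACE-hard to decide whether the fifth belongs to the ideal generated by the first four.
\end{corollary}
\begin{proof}
Take an instance from Theorem~\ref{thm:four}, clear denominators, and append the eight bounds on the variables. This gives an integer system $\tilde A\bs x\ge\tilde{\bs b}$ with 29 rows. The map $\sigma(\bs x)=\tilde A\bs x-\tilde{\bs b}$ is injective. Write the $j$th column of $\tilde A$ as $\bs g_j^+-\bs g_j^-$, the difference of its positive and negative parts. Let $J$ be generated by the four binomials $Y^{\bs g_j^+}-Y^{\bs g_j^-}$.

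By~\cite{MM82}, a difference of two monomials lies in $J$ if and only if one can be obtained from the other by repeatedly replacing a factor $Y^{\bs g_j^\pm}$ with $Y^{\bs g_j^\mp}$. On the monomials $Y^{\sigma(\bs x)}$ these replacements are exactly the feasible unit steps. So $Y^{\sigma(\bs s)}-Y^{\sigma(\bs t)}\in J$ if and only if $\bs s$ and $\bs t$ are connected.
\end{proof}

\section{The case of totally unimodular matrices}\label{sec:tu}
We turn to the second classical class.

\begin{theorem}\label{thm:tu}
The reconfiguration problem of ILS is PSPACE-complete for systems with $d=1$ and a totally unimodular matrix.
\end{theorem}

We reduce from nondeterministic constraint logic. Its input is a cubic graph with edge weights in $\{1,2\}$ and two orientations in which every vertex has incoming weight at least two. Deciding whether one can be turned into the other by single edge reversals that keep this property is PSPACE-complete~\cite{HD05}.

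Regard each edge $y$ as a Boolean variable, and let $N(y)$ be the set of the at most four other edges sharing an endpoint with it. An assignment $\rho$ to $N(y)$ \emph{frees} $y$ if both endpoints of $y$ have incoming weight at least two for both values of $y$. An edge can be reversed exactly when the current assignment frees it.

Construct the following forest. For each $y$ there is a \emph{storage path} with vertices $(y,0),(y,*),(y,1)$ in this order. There is also a \emph{control tree} with root $o$. It has one path leaving $o$, called a \emph{leg}, for each pair $(y,\rho)$ such that $\rho$ frees $y$. This leg passes through a vertex of \emph{type} $(y',\rho(y'))$ for each $y'\in N(y)$, and ends in a leaf of type $(y,*)$. Let $U_\kappa$ be the set of control vertices of type $\kappa$.

Place one token on each tree of the forest. A move slides one token along an edge. The following rules must hold at all times.
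\begin{description}
\item[(R1)] If the control token is in $U_{(y,c)}$ with $c\in\{0,1\}$, then the token of $y$ is on $(y,c)$.
\item[(R2)] If the token of $y$ is on $(y,*)$, then the control token is in $U_{(y,*)}$.
\end{description}
An orientation is represented by putting the control token on $o$ and each storage token on the value of its edge.

\begin{lemma}\label{lem:token}
Two valid orientations are connected by reversals if and only if their representations are connected by moves.
\end{lemma}
\begin{proof}
To reverse $y$, walk the control token to the end of the leg for the current assignment to $N(y)$, move the token of $y$ across its path, and walk back.

Conversely, by (R2), no storage token is on a middle vertex while the control token is on $o$. Between two consecutive visits to $o$, the control token stays on one leg $(y,\rho)$. Every move of a storage token starts or ends at a middle vertex. So by (R2) the only storage token that can move in this period is that of $y$, and only while the control token is on the leaf. If the leaf is reached, (R1) shows that $\rho$ is the current assignment to $N(y)$. Each period therefore changes nothing or performs one valid reversal.
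\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tu}]
Root each storage path at $(y,0)$, and direct all edges of the forest away from the roots. Take a variable $x_e\in\{0,1\}$ for each edge $e$. Let $F_v$ be the row of the incidence matrix that has $1$ on the edge entering $v$ and $-1$ on the edges leaving $v$. Put $\chi_v=F_v\bs x+1$ for a root $v$, and $\chi_v=F_v\bs x$ otherwise.

The inequalities $\chi_v\ge0$ say that in each tree the edges with value one form a path starting at the root. Then $\chi$ is the indicator vector of the endpoints of these paths, where we place the tokens. Changing one variable corresponds to sliding one token along one edge. The two rules become
\[
\chi_{(y,c)}-\sum_{v\in U_{(y,c)}}\chi_v\ge0\quad(c=0,1),\qquad\sum_{v\in U_{(y,*)}}\chi_v-\chi_{(y,*)}\ge0 .
\]
By Lemmas~\ref{lem:unit} and~\ref{lem:token}, it remains to show that this system is totally unimodular.

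Negating rows or columns does not affect total unimodularity. Negate the columns of the storage edges. Up to sign, each row is now $\sum_{v\in S}F_v$, where $S$ is a single vertex for a row $\chi_v\ge0$, and $S$ is a \emph{block} $\{\kappa\}\cup U_\kappa$ for a rule. The blocks are pairwise disjoint.

By the Ghouila-Houri criterion~\cite[Theorem~19.3]{Sch86}, it suffices to sign any given set of rows so that their sum has all entries in $\{0,\pm1\}$. Give the chosen blocks the sign $+$. Give a chosen single vertex the sign $-$ if it lies in a chosen block, and $+$ otherwise. The sum is $\sum_v\lambda_vF_v$ with every $\lambda_v\in\{0,1\}$. Each of its entries is a difference of two of the $\lambda_v$, as required.
\end{proof}

\section{Conclusion}\label{sec:concl}
Unless $\mathrm P=\mathrm{PSPACE}$, neither fixed dimension nor total unimodularity makes the reconfiguration of integer linear systems tractable. Four variables and a constant number of inequalities already give the full complexity of the problem.

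The main remaining question is the case of three variables. Our construction needs a polygon of labels with at least five vertices. With three variables the labels would form an interval, which has only two, so a different idea is needed. It would also be interesting to know whether deciding the connectedness of the whole solution graph is hard with four variables.

\begin{thebibliography}{99}
\bibitem{BLMS} D.~A.~M. Barrington, C.-J. Lu, P.~B. Miltersen, and S.~Skyum. Searching constant width mazes captures the $\mathrm{AC}^0$ hierarchy. In \emph{Proc. STACS}, 1998.
\bibitem{Bar94} A.~Barvinok. A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed. \emph{Math. Oper. Res.}, 19:769--779, 1994.
\bibitem{BW03} A.~Barvinok and K.~Woods. Short rational generating functions for lattice point problems. \emph{J. Amer. Math. Soc.}, 16:957--979, 2003.
\bibitem{BJJP} V.~Berth\'e, D.~Jamet, T.~Jolivet, and X.~Proven\c{c}al. Critical connectedness of thin arithmetical discrete planes. arXiv:1312.7820, 2013.
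\bibitem{DHR} A.~Draghici, C.~Haase, and A.~Ryzhikov. Reachability in fixed VASS: expressiveness and lower bounds. arXiv:2310.16740, 2023.
\bibitem{GKMP} P.~Gopalan, P.~G. Kolaitis, E.~Maneva, and C.~H. Papadimitriou. The connectivity of Boolean satisfiability: computational and structural dichotomies. \emph{SIAM J. Comput.}, 38:2330--2355, 2009.
\bibitem{HD05} R.~A. Hearn and E.~D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. \emph{Theoret. Comput. Sci.}, 343:72--96, 2005.
\bibitem{HK56} A.~J. Hoffman and J.~B. Kruskal. Integral boundary points of convex polyhedra. In \emph{Linear Inequalities and Related Systems}, pages 223--246. Princeton University Press, 1956.
\bibitem{Huy85} D.~T. Huynh. Complexity of the word problem for commutative semigroups of fixed dimension. \emph{Acta Inform.}, 22:421--432, 1985.
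\bibitem{ID14} T.~Ito and E.~D. Demaine. Approximability of the subset sum reconfiguration problem. \emph{J. Comb. Optim.}, 28:639--654, 2014.
\bibitem{Ito11} T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno. On the complexity of reconfiguration problems. \emph{Theoret. Comput. Sci.}, 412:1054--1065, 2011.
\bibitem{Kim25} K.~Kimura. Towards an algebraic approach to the reconfiguration CSP. arXiv:2511.22914, 2025.
\bibitem{KM16} K.~Kimura and K.~Makino. Trichotomy for integer linear systems based on their sign patterns. \emph{Discrete Appl. Math.}, 200:67--78, 2016.
\bibitem{KS} K.~Kimura and A.~Suzuki. Trichotomy for the reconfiguration problem of integer linear systems. \emph{Theoret. Comput. Sci.}, 856:88--109, 2021. Section numbers refer to arXiv:1911.02786.
\bibitem{Len83} H.~W. Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.}, 8:538--548, 1983.
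\bibitem{MM82} E.~W. Mayr and A.~R. Meyer. The complexity of the word problems for commutative semigroups and polynomial ideals. \emph{Adv. Math.}, 46:305--329, 1982.
\bibitem{NPalt} D.~Nguyen and I.~Pak. The computational complexity of integer programming with alternations. In \emph{Proc. CCC}, 2017.
\bibitem{NP} D.~Nguyen and I.~Pak. Short Presburger arithmetic is hard. In \emph{Proc. FOCS}, 2017. arXiv:1708.08179.
\bibitem{Loops} On the termination of linear constraint loops. Preprint, arXiv:2612.20477, 2026.
\bibitem{Pap81} C.~H. Papadimitriou. On the complexity of integer programming. \emph{J. ACM}, 28:765--768, 1981.
\bibitem{Sch86} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\bibitem{Sch14} K.~W. Schwerdtfeger. A computational trichotomy for connectivity of Boolean satisfiability. \emph{J. Satisf. Boolean Model. Comput.}, 8:173--195, 2014.
\bibitem{SK24} T.~Shigenobu and N.~Kamiyama. On connectedness of solutions to integer linear systems. arXiv:2411.19516, 2024.
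\bibitem{SK25} T.~Shigenobu and N.~Kamiyama. A necessary condition for connectedness of solutions to integer linear systems. arXiv:2505.12930, 2025.
\bibitem{SM73} L.~J. Stockmeyer and A.~R. Meyer. Word problems requiring exponential time. In \emph{Proc. STOC}, pages 1--9, 1973.
\bibitem{Tra06} S.~Travers. The complexity of membership problems for circuits over sets of integers. \emph{Theoret. Comput. Sci.}, 369:211--229, 2006.
\end{thebibliography}

\end{document}
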